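# Short proofs of the Conca–Tsakiris theorems on subspace arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conca and Tsakiris generalized Derksen's formula for the Hilbert polynomial of a transversal subspace arrangement. Both proofs control the homology of a complex with $2^n$ summands. We prove the generalized formula without homological algebra, using one restriction map and an explicit way of lifting polynomials. We also reprove the Conca–Tsakiris description of local cohomology in codimension 2, by an argument that covers their three cases at once and works in any common codimension $d\ge 2$.

## 1. Statements and previous work

Let $K$ be any field, $S=K[x_1,\dots,x_r]$ and $\mathfrak m=(x_1,\dots,x_r)$. An *arrangement* is a list $V=(V_1,\dots,V_n)$ of subspaces of $S_1$. Let $I_i$ be the ideal generated by $V_i$. For $A\subseteq[n]$ put

$$V_A=\sum_{i\in A}V_i,\qquad d_A=\dim_K V_A,\qquad I_A=\sum_{i\in A}I_i .$$

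The ideal of the arrangement is $I_V=I_1\cap\dots\cap I_n$, with $I_V=S$ if $n=0$. Write $P_M$ for the Hilbert polynomial of a finitely generated graded module $M$, and set

$$P_V(x)=\sum_{A\subseteq[n]}(-1)^{|A|}P_{S/I_A}(x)=\sum_{A:\ d_A<r}(-1)^{|A|}\binom{x+r-d_A-1}{r-d_A-1}.$$

Let $c\ge0$ be an integer. The arrangement is *linearly general in codimension $c$* if the sum $\sum_{i\in A}V_i$ is direct whenever $\dim S/I_A=r-d_A>c$. For $c=0$ it is called *linearly general*, or *transversal*.

**Theorem A** ([CT, Theorem 2.3]; Derksen [D] for $c=0$). *If $V$ is linearly general in codimension $c$, then the Hilbert polynomial of $I_V$ agrees with $P_V$ in all terms of degree $\ge c$.*

The second result of [CT] is stated in terms of the complex $C$ given by

$$C^p=\bigoplus_{|A|=p}(S/I_A)\,e_A,\qquad \partial=(e_1+\dots+e_n)\wedge(-).$$

Here the $e_A$ form the standard basis of $\bigwedge K^n$ and have internal degree $0$. Note that $H^0(C)=I_V$. For a graded module $M$, let $M_{\ge0}$ be its submodule of nonnegative degrees and let $M_{<0}=M/M_{\ge0}$.

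**Theorem B** ([CT, Theorems 4.3, 4.5, 4.6] for $d=2$). *Let $V$ be linearly general, with $n\ge1$ and $\dim V_i=d$ for all $i$, where $2\le d<r$. Put $s=\lfloor (r-1)/d\rfloor$, and let $D$ be the truncated complex $0\to C^0\to\dots\to C^s\to0$. Then $H^0_{\mathfrak m}(I_V)=H^1_{\mathfrak m}(I_V)=0$, and for $i\ge2$ there are isomorphisms of graded $S$-modules*

$$H^i_{\mathfrak m}(I_V)_{\ge0}\cong H^{i-1}(D),\tag{1}$$

$$H^i_{\mathfrak m}(I_V)_{<0}\cong\begin{cases}H^{r-dp}_{\mathfrak m}(C^p)&\text{if } i=r-(d-1)p \text{ with } 0\le p\le s,\\ 0&\text{otherwise.}\end{cases}\tag{2}$$

*Moreover,*

$$H^p(D)=H^p(C)\ \ (p<s),\qquad H^s(D)_j=H^s(C)_j\ \ (j>0),\qquad \dim_K H^s(D)_0=\binom{n-1}{s}.\tag{3}$$

### Known proofs

Derksen [D] proves the case $c=0$ of Theorem A using Sidman's complex of all partial intersections of the $I_i$. He relies on the theorem that its homology is killed by $\sum_i I_i$. Kupiec [K, Theorem 3.2] treats general subspaces of codimension 2 by induction on hyperplane sections.

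To my knowledge, the only previous proof for arbitrary $c$ is that of [CT]. It has five steps:

1. construct $C$;
2. derive a long exact cohomology sequence from a short exact sequence of such complexes;
3. prove by induction a vanishing theorem under distributivity hypotheses;
4. verify these hypotheses for monomial ideals;
5. localize and take an Euler characteristic.

For Theorem B, [CT] adds two inductive structure theorems for complexes of Cohen–Macaulay modules, one for each parity of $r$, and a separate argument for $r\ge2n$.

### What is new

The contribution of this note is the proofs.

* The proof of Theorem A uses no cohomology, no distributivity and no monomial ideals, and the complex $C$ does not appear. Their role is taken by the explicit lift $f\mapsto g\,\sigma(f)$ in Section 2. The only inputs are two textbook properties of Hilbert polynomials.
* The proof of Theorem B splits local cohomology by the sign of the internal degree. The nonnegative part comes from an acyclic resolution, and the negative part from one short exact sequence. This removes the case distinctions and the structure theorems. It also gives the formula for every $d\ge2$, an extension that [CT] mentions but does not work out.

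Several ingredients are borrowed. Deletion and restriction is the standard induction for arrangements [OT]. A recursion of this kind appears in [CT2, Lemma 11], with Derksen's formula as an input. The cokernel $T$ below is the module $T_n$ of [CT, Corollary 1.5], and selecting the $V_i$ that lie in a given prime follows [CT, Proposition 2.2]. No result of these works is assumed.

## 2. Proof of Theorem A

Write $P\equiv Q$ if two polynomials agree in all terms of degree $\ge c$. We use that Hilbert polynomials are additive on exact sequences, and that $P_M\equiv0$ when $\dim M\le c$ [BH, Theorem 4.1.3].

We induct on $n$, for all polynomial rings at once. For $n=0$ both polynomials equal $P_S$. Let $n\ge1$.

**Deletion and restriction.** Let $V'=(V_1,\dots,V_{n-1})$, and let $V''=(\bar V_1,\dots,\bar V_{n-1})$ be its image in the polynomial ring $\bar S=S/I_n$. For $A\subseteq[n-1]$ we have $\bar S/\bar I_A=S/I_{A\cup\{n\}}$. Hence

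$$P_V=P_{V'}-P_{V''}.$$

Clearly $V'$ is linearly general in codimension $c$. So is $V''$: if $\dim\bar S/\bar I_A>c$, then $V_n+\sum_{i\in A}V_i$ is a direct sum, and therefore so is $\sum_{i\in A}\bar V_i$.

Reduction modulo $I_n$ gives a map $\rho\colon I_{V'}\to I_{V''}$ with kernel $I_V$. Let $T$ be its cokernel. By additivity and induction,

$$P_{I_V}=P_{I_{V'}}-P_{I_{V''}}+P_T\equiv P_V+P_T .$$

It remains to show that $\dim T\le c$.

**The lift.** Suppose that some prime $\mathfrak p\supseteq\operatorname{Ann}_S T$ has $\dim S/\mathfrak p>c$. Since $I_nT=0$, we have $V_n\subseteq\mathfrak p$. Let $A=\{i<n: V_i\subseteq\mathfrak p\}$. Then $\dim S/I_{A\cup\{n\}}\ge\dim S/\mathfrak p>c$, so $V_A\cap V_n=0$ by hypothesis.

Choose a complement $W$ of $V_n$ in $S_1$ that contains $V_A$. Reduction modulo $I_n$ maps the subring $K[W]$ isomorphically onto $\bar S$. Let $\sigma\colon\bar S\to K[W]\subseteq S$ be the inverse ring homomorphism. For $i\in A$ it sends $\bar V_i$ to $V_i$, so $\sigma(\bar I_i)\subseteq I_i$.

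For each $i\in[n-1]\setminus A$ choose $\ell_i\in V_i\setminus\mathfrak p$, and let $g$ be the product of these forms. Then $g\notin\mathfrak p$.

Now let $f\in I_{V''}$. The polynomial $g\,\sigma(f)$ lies in every $I_i$ with $i<n$: its second factor does if $i\in A$, and its first factor does if $i\notin A$. Thus

$$g\,\sigma(f)\in I_{V'}\qquad\text{and}\qquad\rho\big(g\,\sigma(f)\big)=gf .$$

So $g\in\operatorname{Ann}_S T\subseteq\mathfrak p$, a contradiction. ∎

## 3. Proof of Theorem B

We use the following textbook facts. Here $M$ is a finitely generated graded $S$-module, $\widetilde M$ is its sheaf on $\mathbb P^{r-1}$, and $R$ is a quotient of $S$ by linear forms with $\dim R=e\ge1$.

* **(F1)** $H^k_{\mathfrak m}(M)=0$ for $k>\dim M$. Also $H^k_{\mathfrak m}(R)=0$ for $k\ne e$, and $H^e_{\mathfrak m}(R)$ lives in degrees $\le -e$ [BH, §§3.5–3.6].
* **(F2)** $H^i_{\mathfrak m}(M)\cong\bigoplus_j H^{i-1}(\widetilde M(j))$ as graded modules, for $i\ge2$ [E, Theorem A4.1].
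* **(F3)** For $j\ge0$ we have $H^0(\widetilde R(j))=R_j$, and $H^q(\widetilde R(j))=0$ for $q>0$ [H, Theorem III.5.1].
* **(F4)** If a sheaf has a right resolution by sheaves with no higher cohomology, then its cohomology is that of the complex of global sections of the resolution [H, Proposition III.1.2A].

The next lemma is known [CT, Theorem 1.12 and Proposition 2.2]; see [M] and [BCH] for related exactness results. We prove it directly, by the standard device of splitting a complex monomial by monomial.

**Lemma.** *Let $V$ be an arrangement and let $p>0$.*

*(a) If $V_1+\dots+V_n$ is a direct sum, then $H^p(C)=0$.*

*(b) If $V$ is linearly general, then $H^p(C)$ has finite length.*

*Proof.* (a) Choose coordinates in which every $I_i$ is generated by variables. A monomial $u$ is nonzero in $S/I_A$ exactly when $A\subseteq B_u:=\{i:u\notin I_i\}$. So, as a complex of vector spaces, $C$ is the direct sum over all $u$ of the exterior algebras $\bigwedge K^{B_u}$, with differential given by wedging with $\sum_{i\in B_u}e_i$. If $B_u\ne\emptyset$, this vector is nonzero and the summand is exact. If $B_u=\emptyset$, the summand is concentrated in position $0$.

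(b) Let $\mathfrak p\ne\mathfrak m$ be a prime and let $B=\{i:V_i\subseteq\mathfrak p\}$. Then $d_B<r$, so the sum of the $V_i$ with $i\in B$ is direct. Since $(S/I_A)_{\mathfrak p}=0$ unless $A\subseteq B$, the complex $C_{\mathfrak p}$ is the localization of the complex of $(V_i)_{i\in B}$. By (a), $H^p(C)_{\mathfrak p}=0$. ∎

Now assume the hypotheses of Theorem B and write $I=I_V$. By linear generality, each summand of $C^p$ is a polynomial ring in $r-dp\ge1$ variables if $p\le s$, and is $K$ if $p>s$.

**The elementary assertions.** Since $S/I\subseteq C^1$ and $s\ge1$, we have $H^0_{\mathfrak m}(S/I)=0$. Together with $H^0_{\mathfrak m}(S)=H^1_{\mathfrak m}(S)=0$, this gives $H^0_{\mathfrak m}(I)=H^1_{\mathfrak m}(I)=0$.

The complexes $C$ and $D$ agree in positions $\le s$, and they agree entirely in positive internal degrees. In degree zero,

$$H^s(D)_0=\textstyle\bigwedge^s\big(K^n/\langle e_1+\dots+e_n\rangle\big).$$

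This proves (3).

**Nonnegative degrees.** Modules of finite length have zero sheaf. So by the Lemma, the sequence

$$0\to\widetilde I(j)\to\widetilde{C^0}(j)\to\dots\to\widetilde{C^s}(j)\to0$$

is exact. For $j\ge0$, (F3) says that the resolving sheaves have no higher cohomology and that their global sections form the complex $D_j$. By (F2) and (F4), $H^i_{\mathfrak m}(I)_j\cong H^{i-1}(D)_j$ for $i\ge2$. Multiplication by a form is a map between these resolutions, so the isomorphisms are $S$-linear. This proves (1).

**Negative degrees.** Put $L^k(M)=H^k_{\mathfrak m}(M)_{<0}$, with $L^k=0$ for $k<0$. Since $M\mapsto M_{<0}$ is exact, the functors $L^k$ have long exact sequences. Let $Z^p=\ker(C^p\to C^{p+1})$.

The quotient $Z^{p+1}/\partial C^p$ has finite length and lives in nonnegative degrees, so every $L^k$ vanishes on it. Hence $L^k(\partial C^p)\cong L^k(Z^{p+1})$ for all $k$.

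Every map $L^k(C^p)\to L^k(\partial C^p)$ is zero. Indeed, the source vanishes unless $p\le s$ and $k=r-dp$. In that case $k>\dim C^{p+1}\ge\dim\partial C^p$, so the target vanishes by (F1).

The long exact sequence of $0\to Z^p\to C^p\to\partial C^p\to0$ therefore breaks into short exact sequences

$$0\to L^{k-1}(Z^{p+1})\to L^k(Z^p)\to L^k(C^p)\to0 .$$

Since $Z^0=I$ and $Z^{n+1}=0$, these give a filtration of $L^i(I)$ with factors $L^{i-p}(C^p)$ for $0\le p\le n$. By (F1), such a factor equals $H^{r-dp}_{\mathfrak m}(C^p)$ if $p\le s$ and $i=r-(d-1)p$, and is zero otherwise. As $d\ge2$, at most one $p$ satisfies this equation. This proves (2). ∎

## 4. The case $d=2$ in the form stated by Conca and Tsakiris

This section only translates notation. Let $d=2$ and $r\ge3$. (If $r=2$, then $I=\mathfrak m$, whose nonzero local cohomology modules are $H^1_{\mathfrak m}(I)=K$ and $H^2_{\mathfrak m}(I)=H^2_{\mathfrak m}(S)$.)

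**Theorems 4.5 and 4.6 of [CT].** The part (1) can be nonzero only for $i\le s+1$. The part (2) can be nonzero only for $r-s\le i\le r$, and $r-s$ equals $s+2$ for even $r$ and $s+1$ for odd $r$. Hence

$$H^i_{\mathfrak m}(I)\cong\begin{cases}H^{i-1}(C)&2\le i\le s,\\ H^{2i-r}_{\mathfrak m}(C^{r-i})&s+2\le i\le r,\\ 0&i<2\text{ or }i>r.\end{cases}$$

The remaining module $H^{s+1}_{\mathfrak m}(I)$ agrees with $H^s(C)$ in positive degrees and has dimension $\binom{n-1}{s}$ in degree $0$. Its negative part is $0$ for even $r$ and $H^1_{\mathfrak m}(C^s)$ for odd $r$.

**Theorem 4.3 of [CT].** If $r\ge2n$, the sum of all the $V_i$ is direct, so $H^p(C)=0$ for $p>0$ by the Lemma. If $r>2n$, then $D=C$ and (1) contributes nothing. If $r=2n$, then $s=n-1$ and (1) contributes only $K=H^0_{\mathfrak m}(C^n)$, at $i=n$. In both cases $H^{r-p}_{\mathfrak m}(I)\cong H^{r-2p}_{\mathfrak m}(C^p)$ for $0\le p\le n$, and all other local cohomology modules of $I$ vanish.

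**Corollary 4.7 of [CT].** Let $r<2n$, so that $n-1\ge s$. Recall that $\operatorname{reg}I=\max\{i+j:H^i_{\mathfrak m}(I)_j\ne0\}$. By (2) and (F1), the negative degrees contribute at most $(r-p)-(r-2p)=p\le s$. By (1) and (3), degree $0$ contributes exactly $s+1$, and the positive degrees come from the finite length modules $H^p(C)$ with $1\le p\le s$. With the convention $\operatorname{reg}0=-\infty$, we get

$$\operatorname{reg}I=\max\big(\{s+1\}\cup\{\operatorname{reg}H^p(C)+p+1:\ 1\le p\le s\}\big).$$

## References

[BCH] A. Banerjee, M. Chardin, R. Holanda, *Multiple Tor modules: rigidity and Mayer–Vietoris spectral sequences*, arXiv:2604.20646.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CT] A. Conca, M. C. Tsakiris, *A complex associated to a family of ideals and applications to subspace arrangements*, arXiv:2610.13450.

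[CT2] A. Conca, M. C. Tsakiris, *On the Castelnuovo–Mumford regularity of subspace arrangements*, J. Eur. Math. Soc. (2026); arXiv:2402.02305.

[D] H. Derksen, *Hilbert series of subspace arrangements*, J. Pure Appl. Algebra 209 (2007), 91–98.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[K] N. Kupiec, *Actual and virtual dimension of codimension 2 general linear subspaces in $\mathbb P^n$*, arXiv:2009.06937.

[M] T. Maszczyk, *Distributive lattices and cohomology*, arXiv:0811.3997.

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Springer, 1992.
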